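\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{thrm}{Theorem}
\newtheorem{Question}{Question}

\newcommand{\mbb}{\mathbb}
\newcommand{\U}{\mathbf U}
\newcommand{\f}{\mathbf f}
\newcommand{\bI}{\widehat I}
\newcommand{\ve}{\varepsilon}

\title[Edge contractions and skew derivations]{Quantum groups, edge contractions and skew derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Li proved that contracting an edge of a Cartan datum induces an embedding of the associated quantum groups.
His proof passes through Hall algebras of quivers with automorphisms over finite fields.
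We give a short algebraic proof for all symmetrizable Cartan data and all root data.
The quantum Serre relations and the injectivity both follow by applying skew derivations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $i_+$ and $i_-$ be two vertices of a Cartan datum $I$ that are joined by a simple edge.
Replacing them by their sum $i_0$ gives a Cartan datum $\bI$ with one vertex fewer.
The main result of Li's paper~\cite{Li23}, Theorem 4.1.1 there, lifts this operation to the Drinfeld--Jimbo quantum groups.

\begin{thrm}[Theorem~\ref{Psi}]
\label{main}
For every Cartan datum, every root datum and each $\ve\in\{\pm1\}$, there is an algebra embedding $\U_{\bI}\to\U_I$ that sends the Chevalley generators at $i_0$ to
\[
E_{i_+}E_{i_-}-v_{i_0}^{-\ve}E_{i_-}E_{i_+}
\quad\text{and}\quad
F_{i_-}F_{i_+}-v_{i_0}^{\ve}F_{i_+}F_{i_-},
\]
and sends every other generator to the generator of the same name.
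\end{thrm}

The substantial points are the quantum Serre relations involving $i_0$ and the injectivity.
To obtain them, Li realizes $I$ by a quiver with an automorphism and constructs a contraction map between representation spaces over finite fields.
He compares the induction diagrams on the two sides to get an embedding of Hall algebras.
He then returns to the quantum group by the Ringel--Green theorem~\cite{R90, G95} at infinitely many prime powers, and uses a braid group automorphism for the commutator relation at $i_0$.
His second proof, by Drinfeld doubles, rests on the same embedding of Hall algebras.
This leads to the following question.

\begin{Question}
Can Theorem~\ref{main} be proved directly inside the quantum group?
\end{Question}

We show that it can.
Let $z$ be the quantum commutator of the generators $\theta_{i_+}$ and $\theta_{i_-}$ of Lusztig's algebra $\f$, and let $\partial_i$ be the usual skew derivations.
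The proof is driven by the two formulas
\[
\partial_{i_-}z=0,\qquad \partial_{i_+}z=(1-v_{i_0}^{-2})\,\theta_{i_-}.
\]
By the second, applying $\partial_{i_+}$ to a Serre element in $z$ and $\theta_j$ trades one factor $z$ for one quantum commutator with $\theta_{i_-}$.
Repeating this, we arrive at a Serre relation of $I$, and the Serre relation of $\bI$ follows by descending induction.
By the first, $\partial_{i_-}\partial_{i_+}$ acts on the image as a multiple of the skew derivation at $i_0$, and injectivity follows.

Apart from the quantum binomial formula, we quote two textbook facts, stated below as (F1) and (F2): the skew derivations detect zero in $\f$, and $\U$ has a triangular decomposition.
Both concern a single Cartan datum and say nothing about contractions.
Both are also inputs to Li's proof, the first through the identification of the Serre presentation of $\f$ with the composition algebra.
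We need no quivers, Hall algebras, specializations or braid group actions, and we use no result of~\cite{Li23}.
The further results of that paper, such as those on Hall algebras and canonical bases, are not treated here.

Several ingredients have earlier sources.
The map itself is Li's; he treated affine type $A$ in~\cite{Li21}, and he observed in~\cite[Section 3.3]{Li23} that the image of the positive half is killed by $\partial_{i_-}$.
Proving identities by skew derivations goes back to Nichols~\cite{N78}, Kashiwara~\cite{K91} and Lusztig~\cite{L10}, and Lemma~\ref{D} is standard.
Our injectivity argument is an instance of Heckenberger's method of subquotients~\cite[Corollary 4]{H04}.
That method shows that the subalgebra generated by $z$ and the remaining $\theta_j$ maps onto $\f_{\bI}$, but does not give the Serre relations in this subalgebra.
The new step is the induction in Proposition~\ref{Serre}, which supplies them.
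For Kac--Moody Lie algebras, the analogous embedding is a special case of the theory of $\pi$-systems, where the Serre relations are read off from root strings; see~\cite[Section 2]{CRRRV}.

In Section~\ref{Prel}, we fix notation and state the quoted facts.
In Section~\ref{Half}, we construct the embedding $\f_{\bI}\to\f_I$.
In Section~\ref{QG}, we extend it to the quantum groups.

\section{Preliminaries}
\label{Prel}

\subsection{Cartan data and root data}

A Cartan datum is a finite set $I$ with a symmetric $\mbb Z$-valued bilinear form on $\mbb Z[I]$ such that $i\cdot i$ is a positive even integer for all $i\in I$, and
\[
n_{ij}:=-2\,\frac{i\cdot j}{i\cdot i}\in\mbb N=\{0,1,2,\dots\}\qquad\text{for } i\neq j.
\]
A root datum of type $I$ consists of finitely generated free abelian groups $Y$ and $X$, a perfect pairing $\langle-,-\rangle:Y\times X\to\mbb Z$, and embeddings $I\to Y$, $i\mapsto i$, and $I\to X$, $i\mapsto i'$, with $\langle i,j'\rangle=2\,i\cdot j/i\cdot i$.
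We fix one, and impose no regularity condition on it.

Throughout, $i_+,i_-\in I$ satisfy
\begin{equation}
\label{edge}
i_+\cdot i_+=i_-\cdot i_-=-2\,i_+\cdot i_-.
\end{equation}
Put $i_0=i_++i_-$, $J=I-\{i_+,i_-\}$ and $\bI=J\cup\{i_0\}\subseteq\mbb Z[I]$.
Then $i_0\cdot i_0=i_\pm\cdot i_\pm$, and
\begin{equation}
\label{add}
n_{ji_0}=n_{ji_+}+n_{ji_-},\qquad n_{i_0j}=n_{i_+j}+n_{i_-j}\qquad (j\in J).
\end{equation}
Hence $\bI$, with the restricted form, is a Cartan datum, called the edge contraction of $I$.
The pair $(Y,X)$ is a root datum of type $\bI$ as well, with $i_0=i_++i_-$ in $Y$ and $i_0'=i_+'+i_-'$ in $X$.

\subsection{The algebra $\f$}

All algebras are over $\mbb Q(v)$. For $i$ in $I$ or $\bI$, put
\[
v_i=v^{i\cdot i/2},\qquad [a]_i=\frac{v_i^a-v_i^{-a}}{v_i-v_i^{-1}},\qquad [a]_i^!=[1]_i[2]_i\cdots[a]_i.
\]
For commuting $L$ and $R$, the quantum binomial formula~\cite[1.3.1]{L10} reads
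\begin{equation}
\label{binom}
\prod_{t=0}^{N-1}\bigl(L-v_i^{N-1-2t}R\bigr)=[N]_i^!\sum_{a+b=N}(-1)^b\frac{L^aR^b}{[a]_i^!\,[b]_i^!}.
\end{equation}
For an element $x$ of degree $i$ in a graded algebra, we write $x^{(a)}=x^a/[a]_i^!$ and
\[
S_N(x,y)=\sum_{a+b=N}(-1)^b\,x^{(a)}\,y\,x^{(b)}.
\]

The algebra $\f=\f_I$ has generators $\theta_i$, $i\in I$, and the quantum Serre relations
\[
S_{n_{ij}+1}(\theta_i,\theta_j)=0\qquad(i\neq j).
\]
It is $\mbb N[I]$-graded by $|\theta_i|=i$, and the notation $|x|$ implies that $x$ is homogeneous.
The first fact that we quote is the following.

\begin{itemize}
\item[(F1)] For each $i\in I$ there is a linear map $\partial_i:\f\to\f$ with
\[
\partial_i1=0,\qquad\partial_i\theta_j=\delta_{ij},\qquad
\partial_i(xy)=\partial_i(x)\,y+v^{i\cdot|x|}\,x\,\partial_i(y).
\]
If $|x|\neq0$ and $\partial_ix=0$ for all $i\in I$, then $x=0$.
\end{itemize}

This is~\cite[1.2.13, 1.2.15]{L10}, where $\partial_i$ is written ${}_ir$, together with the quantum Gabber--Kac theorem~\cite[33.1.3]{L10} that Lusztig's $\f$ has the presentation above.
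Note that $\partial_i$ lowers degrees by $i$ and that its kernel is a graded subalgebra.

Define a linear map $D_i:\f\to\f$ by $D_iy=\theta_iy-v^{-i\cdot|y|}\,y\,\theta_i$.

\begin{lem}
\label{D}
Let $x,y\in\f$ be homogeneous and let $m,n\in\mbb N$.
\begin{enumerate}
\item If $v^{i\cdot|y|}=v_i^{-n}$, then $D_i^{n+1}y=[n+1]_i^!\,S_{n+1}(\theta_i,y)$. In particular, $D_i^{n_{ij}+1}\theta_j=0$ for $j\neq i$.
\item If $D_i^{m+1}x=0$ and $D_i^{n+1}y=0$, then $D_i^{m+n+1}(xy)=0$.
\item If $\partial_iy=0$, then $\partial_iD_iy=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $L$ and $R$ be left and right multiplication by $\theta_i$.
In degree $|y|+ti$ we have $D_i=L-v_i^{n-2t}R$, so (\ref{binom}) applies with $N=n+1$.

(2) We have $D_i(xy)=D_i(x)\,y+v^{-i\cdot|x|}\,x\,D_i(y)$.
Hence $D_i^{m+n+1}(xy)$ is a linear combination of products $D_i^a(x)D_i^b(y)$ with $a+b=m+n+1$, and each of these is zero.

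(3) We have $\partial_iD_iy=y-v^{-i\cdot|y|}v^{i\cdot|y|}y=0$.
\end{proof}

\subsection{Quantum groups}

The quantum group $\U=\U_I$ has generators $E_i,F_i$ $(i\in I)$ and $K_\mu$ $(\mu\in Y)$.
With $\tilde K_i=K_{\frac{i\cdot i}{2}i}$, its defining relations are
\begin{align}
\tag{U1}\label{U1}
&K_0=1,\qquad K_\mu K_{\mu'}=K_{\mu+\mu'},\\
\tag{U2}\label{U2}
&K_\mu E_i=v^{\langle\mu,i'\rangle}E_iK_\mu,\qquad K_\mu F_i=v^{-\langle\mu,i'\rangle}F_iK_\mu,\\
\tag{U3}\label{U3}
&[E_i,F_j]=\delta_{ij}\,\frac{\tilde K_i-\tilde K_i^{-1}}{v_i-v_i^{-1}},\\
\tag{U4}\label{U4}
&\text{the $E_i$ satisfy the quantum Serre relations, and so do the $F_i$.}
\end{align}
Let $x\mapsto x^+$ and $x\mapsto x^-$ be the algebra homomorphisms $\f\to\U$ with $\theta_i^+=E_i$ and $\theta_i^-=F_i$.
The second fact that we quote is the triangular decomposition~\cite[3.2]{L10}.

\begin{itemize}
\item[(F2)] The linear map $\f\otimes\mbb Q(v)[Y]\otimes\f\to\U$, $x\otimes\mu\otimes y\mapsto x^+K_\mu y^-$, is bijective.
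\end{itemize}

We put a hat on the generators and skew derivations attached to $\bI$.

\section{The embedding of Lusztig algebras}
\label{Half}

\subsection{The element $z$}

From now on, we write $q=v_{i_0}$ and abbreviate the subscripts $i_\pm$ to $\pm$.
By (\ref{edge}),
\[
v_+=v_-=q,\qquad v^{i_+\cdot i_-}=q^{-1},\qquad v^{i_\pm\cdot i_0}=q.
\]
Put
\[
z=\theta_+\theta_--q^{-1}\theta_-\theta_+\in\f_I,\qquad c=1-q^{-2}.
\]
Then $|z|=i_0$, and the product rule in (F1) gives
\begin{equation}
\label{dz}
\partial_+z=c\,\theta_-,\qquad\partial_-z=0,\qquad\partial_jz=0\quad(j\in J).
\end{equation}
The Serre relation $\theta_+\theta_-^2-(q+q^{-1})\theta_-\theta_+\theta_-+\theta_-^2\theta_+=0$ says that
\begin{equation}
\label{qcomm}
z\,\theta_-=q\,\theta_-z.
\end{equation}
Therefore $\partial_+(z^a)=c\sum_{t=0}^{a-1}q^tz^t\theta_-z^{a-1-t}=c\,[a]_{i_0}\,z^{a-1}\theta_-$.
With the convention $z^{(-1)}=0$, this becomes
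\begin{equation}
\label{dpower}
\partial_+z^{(a)}=c\,z^{(a-1)}\theta_-=c\,q^{a-1}\,\theta_-z^{(a-1)}.
\end{equation}

\subsection{The quantum Serre relations}

\begin{prop}
\label{Serre}
For every $j\in J$, we have in $\f_I$
\[
S_{n_{ji_0}+1}(\theta_j,z)=0\qquad\text{and}\qquad S_{n_{i_0j}+1}(z,\theta_j)=0.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{D}(1), (2) and (\ref{add}), the operator $D_j^{n_{ji_0}+1}$ kills $\theta_+\theta_-$ and $\theta_-\theta_+$, and hence $z$.
By Lemma~\ref{D}(1), this is the first relation.

For the second, put $m=n_{i_+j}$ and $n=n_{i_-j}$, so that $n_{i_0j}=m+n$.
For $0\leq k\leq n+1$, define
\[
y_k=D_-^k\theta_j,\qquad s_k=S_{m+n+1-k}(z,y_k).
\]
We must show that $s_0=0$.
The Serre relation of $I$ for the pair $(i_-,j)$ gives $y_{n+1}=0$, so $s_{n+1}=0$.
We claim that
\begin{equation}
\label{claim}
\partial_-s_k=0,\qquad\partial_js_k=0,\qquad\partial_+s_k=c\,s_{k+1}\qquad(0\leq k\leq n).
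\end{equation}
The other skew derivations kill $s_k$ for reasons of degree.
So (\ref{claim}) and (F1) show that $s_{k+1}=0$ implies $s_k=0$, and the proposition follows by descending induction.

To prove (\ref{claim}), fix $k\leq n$ and put $N=m+n+1-k\geq1$.
Lemma~\ref{D}(3) gives $\partial_-y_k=0$.
Since also $\partial_-z=0$, we get $\partial_-s_k=0$.

Next, $y_k$ has degree $j+ki_-$, so $\partial_jy_k=\gamma\,\theta_-^k$ for some scalar $\gamma$.
Using $v^{j\cdot i_0}=q^{-m-n}$ and (\ref{qcomm}), we find
\begin{align*}
\partial_js_k
&=\gamma\sum_{a+b=N}(-1)^bq^{-a(m+n)}\,z^{(a)}\theta_-^kz^{(b)}\\
&=\gamma\,\theta_-^kz^N\sum_{a+b=N}(-1)^b\frac{q^{-a(N-1)}}{[a]_{i_0}^!\,[b]_{i_0}^!}.
\end{align*}
The last sum is zero by (\ref{binom}) with $L=q^{1-N}$ and $R=1$, because the factor with $t=N-1$ vanishes.

Finally, $\partial_+y_k=0$ for reasons of degree, and $v^{i_+\cdot|z^ay_k|}=q^{a-m-k}$.
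For $a+b=N$ we have $(a-m-k)+(b-1)=n-2k$, so (\ref{dpower}) gives
\[
\partial_+\bigl(z^{(a)}y_kz^{(b)}\bigr)
=c\,z^{(a-1)}\,\theta_-y_k\,z^{(b)}+c\,q^{n-2k}\,z^{(a)}\,y_k\theta_-\,z^{(b-1)}.
\]
Multiplying by $(-1)^b$ and summing, we obtain
\[
\partial_+s_k=c\,S_{N-1}\bigl(z,\ \theta_-y_k-q^{n-2k}y_k\theta_-\bigr).
\]
Since $v^{-i_-\cdot|y_k|}=q^{n-2k}$, the second argument is $D_-y_k=y_{k+1}$.
This proves (\ref{claim}).
\end{proof}

\subsection{The embedding $\psi$}

\begin{thm}
\label{psi}
There is an injective algebra homomorphism $\psi:\f_{\bI}\to\f_I$ with $\psi(\widehat\theta_{i_0})=z$ and $\psi(\widehat\theta_j)=\theta_j$ for $j\in J$.
\end{thm}

\begin{proof}
The Serre relations of $\bI$ that do not involve $i_0$ are relations of $\f_I$, and the others hold by Proposition~\ref{Serre}.
So $\psi$ exists, and it preserves degrees under the inclusion $\mbb N[\bI]\subseteq\mbb N[I]$.
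By (\ref{dz}), its image lies in the subalgebra $\ker\partial_-$.

Put $\partial_{i_0}=c^{-1}\partial_-\partial_+$.
For homogeneous $x,y\in\ker\partial_-$, applying $c^{-1}\partial_-$ to $\partial_+(xy)=\partial_+(x)\,y+v^{i_+\cdot|x|}x\,\partial_+(y)$ gives
\[
\partial_{i_0}(xy)=\partial_{i_0}(x)\,y+v^{i_0\cdot|x|}\,x\,\partial_{i_0}(y).
\]
Moreover, $\partial_{i_0}z=1$ and $\partial_{i_0}\theta_j=\partial_jz=0$ for $j\in J$.
Thus, for each $i\in\bI$, the maps $\partial_i\psi$ and $\psi\,\widehat\partial_i$ agree on $1$ and on the generators, and they obey the same product rule.
Hence
\[
\partial_i\,\psi=\psi\,\widehat\partial_i\qquad(i\in\bI).
\]
It follows that $\ker\psi$ is a graded subspace that is stable under every $\widehat\partial_i$, and it is zero in degree $0$.
A nonzero homogeneous element of minimal degree in $\ker\psi$ would be killed by every $\widehat\partial_i$, contrary to (F1) for $\bI$.
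So $\ker\psi=0$.
\end{proof}

\section{The embedding of quantum groups}
\label{QG}

\subsection{The embedding $\Psi_\ve$}

For $\ve\in\{\pm1\}$, put
\[
E_{i_0,\ve}=E_+E_--q^{-\ve}E_-E_+,\qquad F_{i_0,\ve}=F_-F_+-q^{\ve}F_+F_-.
\]

\begin{thm}
\label{Psi}
For each $\ve\in\{\pm1\}$, there is an injective algebra homomorphism $\Psi_\ve:\U_{\bI}\to\U_I$ such that
\[
\widehat E_{i_0}\mapsto E_{i_0,\ve},\quad
\widehat F_{i_0}\mapsto F_{i_0,\ve},\quad
\widehat E_j\mapsto E_j,\quad
\widehat F_j\mapsto F_j,\quad
\widehat K_\mu\mapsto K_\mu
\]
for all $j\in J$ and $\mu\in Y$.
\end{thm}

\begin{proof}
First let $\ve=1$, and write $E=E_{i_0,1}=z^+$ and $F=F_{i_0,1}=-q\,z^-$.
We check the defining relations of $\U_{\bI}$.
Relation (\ref{U1}) is unchanged, and (\ref{U2}) holds because $i_0'=i_+'+i_-'$.
Relation (\ref{U4}) follows from Theorem~\ref{psi}; the scalar $-q$ is harmless, since the Serre relations are homogeneous.
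For $j\in J$ we have $[E,F_j]=[E_j,F]=0$, so only the case $i=j=i_0$ of (\ref{U3}) remains.

Put $H_\pm=[E_\pm,F_\pm]=(\tilde K_\pm-\tilde K_\pm^{-1})/(q-q^{-1})$.
From $\tilde K_\pm E_\mp=q^{-1}E_\mp\tilde K_\pm$ we get
\begin{align*}
[E,F_+]&=H_+E_--q^{-1}E_-H_+=-E_-\tilde K_+^{-1},\\
[E,F_-]&=E_+H_--q^{-1}H_-E_+=\tilde K_-E_+.
\end{align*}
Together with $\tilde K_\pm F_\mp=qF_\mp\tilde K_\pm$ and $\tilde K_{i_0}=\tilde K_+\tilde K_-$, these give
\begin{align*}
[E,F]&=\bigl(\tilde K_-E_+F_+-qF_+\tilde K_-E_+\bigr)+\bigl(qE_-\tilde K_+^{-1}F_--F_-E_-\tilde K_+^{-1}\bigr)\\
&=\tilde K_-H_++H_-\tilde K_+^{-1}
=\frac{\tilde K_{i_0}-\tilde K_{i_0}^{-1}}{q-q^{-1}}.
\end{align*}
So $\Psi_1$ is a well-defined homomorphism.
Under the bijections (F2) for $\bI$ and $I$, it becomes $\psi\otimes\mathrm{id}\otimes\psi\sigma$, where $\sigma$ is the automorphism of $\f_{\bI}$ that multiplies $\widehat\theta_{i_0}$ by $-q$ and fixes the other generators.
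By Theorem~\ref{psi}, it is injective.

Now interchange $i_+$ and $i_-$, which changes neither (\ref{edge}) nor $\U_{\bI}$.
The case just proved yields an embedding with
\begin{align*}
\widehat E_{i_0}&\mapsto E_-E_+-q^{-1}E_+E_-=-q^{-1}E_{i_0,-1},\\
\widehat F_{i_0}&\mapsto F_+F_--qF_-F_+=-q\,F_{i_0,-1}.
\end{align*}
Precomposing it with the automorphism of $\U_{\bI}$ that multiplies $\widehat E_{i_0}$ by $-q$, multiplies $\widehat F_{i_0}$ by $-q^{-1}$ and fixes the other generators, we obtain $\Psi_{-1}$.
\end{proof}

\end{document}
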